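\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\medskip\par}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\sub}{\subseteq}
\newcommand{\mto}{\mapsto}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\begin{document}
\begin{center}
{\Large\bf Connected, locally connected Polish groups are\\[1mm]
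quotients of Lie groups without small subgroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
A connected Polish group is a quotient of a Lie group modelled on a
locally convex space if and only if it is locally connected. The Lie
group can be chosen diffeomorphic to $\R^\N$, torsion-free and without
small subgroups. A single such Lie group has every Polish group as a
subquotient.
\end{abstract}
\begin{center}
{\bf\Large Introduction}
\end{center}
By the solution of Hilbert's fifth problem, a locally compact group is
a Lie group exactly when it has \emph{no small subgroups}, meaning that
some identity neighbourhood contains only the trivial subgroup. This
class of groups is closed under quotients by closed normal subgroups.
For Lie groups modelled on locally convex spaces \cite{Mil}, \cite{GN},
one would like to know what restrictions the Lie structure still puts
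on a topological group. Neeb asked whether it excludes small torsion
subgroups \cite{Nee}, and Gl\"ockner showed that direct limits of
sequences of finite-dimensional Lie groups have no small subgroups at
all~\cite{Glo}.

We study the corresponding question for quotients: which topological
groups arise from Lie groups, or from Lie groups without small
subgroups, by factoring out a closed normal subgroup? Every such group
is locally connected. For connected Polish (that is, separable and
completely metrizable) groups, this is the only restriction.\\[3mm]
{\bf Theorem~A.}
{\em A connected Polish group is isomorphic, as a topological group, to
a quotient of a Lie group modelled on a locally convex space if and
only if it is locally connected.}\\[3mm]
Much more can be demanded of the Lie group.\\[3mm]
{\bf Theorem~B.}
{\em Let $G$ be a locally connected Polish group. Then there exist a
Lie group~$L$ and a continuous open homomorphism $p\colon L\to G$ such
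that:
\begin{itemize}
\item[\rm (i)] $L$ is diffeomorphic to the Fr\'echet space $\R^\N$;
\item[\rm (ii)] $L$ is torsion-free and has no small subgroups;
\item[\rm (iii)] $L$ has an injective smooth homomorphism into a
countable product of simply connected, finite-dimensional nilpotent Lie
groups.
\end{itemize}}
\noindent
{\bf Corollary.}
{\em There is a Lie group with the properties {\rm(i)--(iii)} such that
every Polish group is a quotient of one of its closed subgroups.}\\[3mm]
{\bf Remarks.}
\begin{itemize}
\item[(a)]
The image of $p$ is open and connected, so it is the identity component
of~$G$. Hence Theorem~B gives one direction of Theorem~A. The other
holds because continuous open surjections preserve local connectedness.
\item[(b)]
For the corollary, apply Theorem~B to the isometry group of the Urysohn
space. It contains every Polish group as a closed subgroup \cite{Usp}
and is homeomorphic to $\ell^2$ \cite{Mel}. The restriction of $p$ to
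the preimage of a subgroup is again open onto that subgroup.
\item[(c)]
Kaplansky asked whether the absence of small subgroups passes to
quotients of general topological groups. Morris showed that it does not
\cite{Mor}, and Morris and Thompson proved that every metrizable group
is a quotient of a group without small subgroups \cite{MoT}. Every
abelian Polish group is a quotient of a closed subgroup of $\ell^1$
(Gao and Pestov \cite{GaP}), and one Polish group has all others as
quotients (Ding \cite{Din}; see also \cite{PeU}). These results rest on
free groups, as does ours, but they provide no smooth structure on the
covering group.
\item[(d)]
Within Lie theory, the closest results known to us are Pestov's
couniversal separable Banach-Lie group \cite{Pes}, which covers all
connected separable Banach-Lie groups, and the fact that the infinite
torus is a quotient of every infinite-dimensional Fr\'echet space
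\cite{GaM}. The question of which groups \emph{are} Lie groups has been
settled for connected pro-Lie groups, where the criterion is local
contractibility~\cite{HoN}.
\item[(e)]
Theorem~A fails for Banach-Lie groups, and more generally for locally
exponential Lie groups. In such a group all elements near~$1$ are
squares, so every quotient of exponent~$2$ is discrete. The groups $L$
constructed here have no exponential function (Remark~\ref{noexp}).
That this can happen for a complete model space was shown by Han and
Saluta~\cite{HaS}.
\end{itemize}
{\bf Examples.}
The measurable subsets of $[0,1]$ modulo null sets form a Polish group
under symmetric difference. It has exponent~$2$, and the paths
$\theta\mto A\cap[0,\theta]$ show that it is connected and locally
connected. Thus it is a quotient of a Fr\'echet-Lie group. So are all
separable complete metrizable topological vector spaces, such as
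$L^0[0,1]$, and so is the unitary group of $\ell^2$ with the strong
operator topology.

Let $M$ be a closed connected topological manifold. Then $\Homeo(M)$ is
locally contractible \cite{EdK}, so its identity component is a
quotient of a Lie group~$L$ as in Theorem~B. The action of $L$ on $M$
is transitive. By Effros' theorem \cite{Eff}, the manifold~$M$ is a
coset space of~$L$, whether or not it is smoothable.\\[3mm]
The group $L$ consists essentially of sequences in finite-dimensional
nilpotent groups which trace out a convergent path in~$G$.
Section~\ref{secprelim} provides charts for such sets of sequences.
Section~\ref{secconstr} replaces $G$ by a group in which the relevant
convergence is compatible with multiplication. The Lie group is built
in Section~\ref{secproof}. As in \cite{Glo}, the construction proceeds
by a recursive choice of neighbourhoods of compact sets.

\section{Some preliminaries concerning null sequences}\label{secprelim}
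We put $\N=\{1,2,\ldots\}$ and write $A^0$ for the interior of a
set~$A$. Smoothness is understood as in \cite{Mil} and \cite{GN}.

A \emph{graded space} is a finite-dimensional Euclidean space $E$ with
operators $\delta_s$, $s\geq0$, given in some orthonormal basis by
$\delta_s=\diag(s^{a_1},\ldots,s^{a_d})$ with $a_1,\ldots,a_d\in\N$. A
set $D\sub E$ is \emph{star-shaped} if $\delta_sD\sub D$ for all
$s\in[0,1]$.

\begin{defn}\label{tower}
A \emph{tower} consists of graded spaces $E_t$, $t\in\N$, and compact
star-shaped $0$-neighbourhoods $D_{1,t},\ldots,D_{t,t}$ in $E_t$ with
$D_{k+1,t}\sub D_{k,t}^0$. Its space of \emph{null sequences} is
\[
M:=\Big\{u\in\prod_{t\in\N}E_t\colon
\mbox{for each $k$, $u_t\in D_{k,t}$ for all large $t$}\Big\}.
\]
Let $r=0$ and $P$ be a topological space, or let $r=\infty$ and $P$ be
a smooth manifold modelled on a locally convex space. We call
$f\colon P\to M$ a \emph{$C^r$-map} if all components $f_t$ are $C^r$
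and, for each $k$, every point of $P$ has a neighbourhood $P'$ with
$f_t(P')\sub D_{k,t}$ for all large~$t$.
\end{defn}

Maps into products are tested componentwise. If $X$ and $Y$ are sets
for which $C^r$-maps into them have been defined, we write $X\approx Y$
if some bijection $X\to Y$ identifies these maps, for $r=0$ and
$r=\infty$.

If $X\approx\R^\N$, we use the bijection as a global chart. The
$C^r$-maps into $X$ are then just the $C^r$-maps into this manifold. If
$X$ is also a group, and the pointwise quotient $f^{-1}g$ of any two
$C^\infty$-maps is a $C^\infty$-map, then $X$ is a Lie group: take for
$f$ and $g$ the two projections $X\times X\to X$.

The tower $E_t=\R$, $\delta_s=s$, $D_{k,t}=[-1/k,1/k]$ gives $M=c_0$.
Its $C^r$-maps do not depend on the order of the index set, so we may
also use $c_0(\N\times\N)\approx c_0$.

The next two lemmas are smooth versions of the two classical steps
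towards the Anderson--Kadec theorem (see \cite{And}, \cite{BeP}). Like
Kuiper's smooth norm on $c_0$ (see \cite{BoF}), their proofs use
functions which locally depend on finitely many coordinates.

\begin{la}\label{chart}
For every tower, $M\times\R^\N\approx\R^\N$.
\end{la}
\begin{proof}
For $k<t$, choose a smooth function $\psi\colon E_t\to[0,1]$ which is
$0$ on $D_{k+1,t}$ and $1$ outside $D_{k,t}^0$. Put
\[
\phi_{k,t}(u):=C\int_0^1\psi(\delta_su)\,\frac{ds}{s}.
\]
This function is smooth and vanishes on $D_{k+1,t}$, and
$s\mto\phi_{k,t}(\delta_su)$ is non-decreasing. It is positive on the
compact boundary of $D_{k,t}$. Hence we can choose $C>0$ such that
$\phi_{k,t}\geq t$ outside $D_{k,t}$.

For $b\in(0,\infty)^{t-1}$, let
$\Omega_t(b):=\{u\in E_t\colon\phi_{k,t}(u)<b_k\mbox{ for all }k<t\}$,
and define
\[
\vartheta_{t,b}\colon\Omega_t(b)\to E_t,\quad u\mto\delta_{a(u)}u,
\quad\mbox{where}\quad
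a(u):=\prod_{k<t}\big(1-\phi_{k,t}(u)/b_k\big)^{-1}.
\]
The preimages of $v\in E_t$ are the points $\delta_sv$ for which
$s\in(0,1]$ is a zero of
\[
g(s):=s-\prod_{k<t}\max\big(0,\,1-\phi_{k,t}(\delta_sv)/b_k\big).
\]
The function $g$ is continuous and strictly increasing, with $g(0)=-1$
and $g(1)\geq0$, so it has exactly one zero. There all factors are
positive and $g'\geq1$. Hence $\vartheta_{t,b}$ is bijective, and
$\vartheta_{t,b}^{-1}(v)$ is smooth in $(b,v)$ by the implicit function
theorem.

Given $(u,y)\in M\times\R^\N$, set
\[
\nu_k:=e^{y_k}+\sum_{t>k}\phi_{k,t}(u_t),\qquad
b_k^{(t)}:=\nu_k-\!\sum_{k<j<t}\phi_{k,j}(u_j),\qquad
v_t:=\vartheta_{t,b^{(t)}}(u_t).
\]
The sums are finite, and $\phi_{k,t}(u_t)<b_k^{(t)}$. We obtain a map
$(u,y)\mto(v,\nu)$ into $\prod_tE_t\times(0,\infty)^\N$. It preserves
$C^r$-maps, because along such a map the sums are locally finite.

Conversely, given $(v,\nu)$, the last two formulas determine
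$u_1,u_2,\ldots$ recursively, and
$\sum_{k<j\leq t}\phi_{k,j}(u_j)<\nu_k$ for all $k<t$. Therefore
\[
u_t\in D_{k,t}\quad\mbox{whenever}\quad t>\max(k,\nu_k).
\]
Thus $u\in M$. The sum $\sum_{t>k}\phi_{k,t}(u_t)$ has only finitely
many non-zero terms, so it is strictly smaller than $\nu_k$, and $y_k$
is uniquely determined. If $(v,\nu)$ is a $C^r$-map, then each $u_t$ is
$C^r$ and each $\nu_k$ is locally bounded. So $u$, and hence also $y$,
is a $C^r$-map. Finally, $\prod_tE_t\times(0,\infty)^\N$ is
diffeomorphic to $\R^\N$.
\end{proof}

\begin{la}\label{absorb}
$\R^\N\times c_0\approx c_0$. Consequently, $M\times c_0\approx\R^\N$
for every tower.
\end{la}
\begin{proof}
Let $R$ be a diffeomorphism of $\R^2$ which rotates each circle about
the origin, is the identity on the unit disc, and satisfies
$R(s,x)=(-x,s)$ if $s^2+x^2\geq4$. For $s_0\in\R$ and $x\in c_0$,
define recursively
\[
(x_n',\,2s_n):=R(s_{n-1},x_n)\qquad(n\in\N).
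\]
Then $|s_n|\leq\frac12(|s_{n-1}|+|x_n|)$ and
$|x_n'|\leq|s_{n-1}|+|x_n|$. So $s_n\to0$ and $x_n'\to0$, and the
convergence is locally uniform along any $C^r$-map into $\R\times c_0$.
Hence $\Psi(s_0,x):=x'$ defines a map $\R\times c_0\to c_0$ which
preserves $C^r$-maps. For large $n$ we have $s_n=x'_{n+1}$, and the
recursion can be run backwards from there. So $\Psi$ is injective.

Given $x'\in c_0$, choose $T$ with $|x_n'|\leq\frac14$ for $n>T$. Put
$s_n:=x'_{n+1}$ for $n\geq T$ and $x_n:=2x'_{n+1}$ for $n>T$. Then
apply $R^{-1}$ for $n=T,\ldots,1$. This yields a preimage of $x'$.
Along a $C^r$-map, $T$ can be chosen locally constant, so $\Psi^{-1}$
preserves $C^r$-maps as well.

By the choice of $R$, the numbers $|x_n'|$ and $|x_n|$ differ by at
most~$2$. The bijection $\Psi_j(s,x):=\frac1j\Psi(s,jx)$ therefore
changes the modulus of each entry by at most $2/j$, whatever $s$ is.
Apply $\Psi_j$ to the $j$th row, for each $j$. This gives
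$\R^\N\times c_0(\N\times\N)\approx c_0(\N\times\N)$. Indeed, for a
given $\ve>0$, the moduli of the entries in the rows $j>2/\ve$ change
by less than~$\ve$, and the finitely many other rows were treated
above.

Now Lemma~\ref{chart}, used twice, gives
$M\times c_0\approx M\times c_0\times\R^\N\approx
M\times\R^\N\approx\R^\N$.
\end{proof}

\section{Construction of a group with invisible paths}\label{secconstr}
Lemma~\ref{chart} applies to sequences with a prescribed rate of
convergence. In a general Polish group, such sequences are not stable
under multiplication, since conjugations can have arbitrarily bad
moduli of continuity. The following structure removes this difficulty.

\begin{defn}
A \emph{gauge} on a Polish group $H$ is a sequence
$\rho_1\leq\rho_2\leq\cdots$ of pseudometrics which defines the
topology of $H$ and has the following properties:
\begin{itemize}
\item[(H1)] A sequence which is Cauchy for every $\rho_k$ converges.
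\item[(H2)] For each $k$, every point of $H\times H$ has a
neighbourhood $W$ for which there is an $l$ such that, for all
$(x,y),(x',y')\in W$,
\[
\rho_l(x,x')=\rho_l(y,y')=0\quad\Longrightarrow\quad
\rho_k(x^{-1}y,\,x'^{-1}y')=0.
\]
\end{itemize}
No invariance of the $\rho_k$ is assumed. A path
$\beta\colon[0,1]\to H$ with $\beta(0)=1$ is \emph{$k$-invisible} if
$\rho_k(\beta(\theta),1)=0$ for all~$\theta$.
\end{defn}

\begin{prop}\label{bbone}
Let $G$ be a locally connected Polish group. Then there are a Polish
group $H$ with a gauge, a continuous homomorphism $\pi\colon H\to G$
and paths $\beta_n\colon[0,1]\to H$, $n\in\N$, with $\beta_n(0)=1$,
such that for each $k$ the set
\[
\{\pi(\beta_n(1))\colon\mbox{$\beta_n$ is $k$-invisible}\}
\]
is dense in an identity neighbourhood of~$G$.
\end{prop}

We need two lemmas. In both, $Y$ is a separable Banach space and
$y_*\in Y$. Moreover, $\cA$ is a countable set of strongly continuous
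paths $A$ of bounded operators on~$Y$, defined on $[0,1]$, with
$A(0)=0$ and $A(\theta)^2=0$. Let $S$ be the group generated by the
operators $1+cA(\theta)$, where $c\in\R$, $A\in\cA$ and
$\theta\in[0,1]$.

\begin{la}\label{loccomp}
There are a second countable locally compact Hausdorff space $X$, an
action of $S$ on $X$, a continuous equivariant map $\xi\colon X\to Y$
and a point $x_*\in X$ with $\xi(x_*)=y_*$, such that
$(\theta,c,x)\mto(1+cA(\theta)).x$ is continuous for each $A\in\cA$.
\end{la}
\begin{proof}
Let $S_n$ be the set of products of at most $n$ generators, with
$|c|\leq n$ and $A$ among the first $n$ members of $\cA$. It is
symmetric and norm bounded, and it is compact and metrizable in the
strong operator topology. Multiplication $S_n\times S_m\to S_{n+m}$ is
continuous. So is inversion on $S_n$, since it lifts to the compact
parameter space. Give $S=\bigcup_nS_n$ the direct limit topology.
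Direct limits of ascending sequences of compact spaces commute with
finite products \cite{Hir}, so $S$ is a topological group. The map
$s\mto sy_*$ is continuous on~$S$.

A \emph{length function} on $S$ is a symmetric, subadditive,
non-negative function which vanishes at~$1$. We construct a continuous
length function $\psi$ such that $\{sy_*\colon\psi(s)\leq R\}$ is
totally bounded for each~$R$. Fix $n$ and put $m:=2^n(n+1)$. By
compactness of $S_n$, there is an identity neighbourhood $U\sub S$ such
that $(S_nU)^my_*$ lies within $1/n$ of the compact set $S_n^my_*$. The
Birkhoff--Kakutani construction yields a continuous length function
$\ell$ with $\{\ell<1\}\sub U$. Put
\[
\psi_n(s):=\inf\Big\{2^{-n}j+(n+1)\sum_{i=0}^j\ell(u_i)\colon
s=u_0s_1u_1\cdots s_ju_j,\ s_i\in S_n,\ u_i\in S\Big\}.
\]
This is a length function, and it is continuous because
$\psi_n\leq(n+1)\ell$. We have $\psi_n\leq2^{-n}$ on~$S_n$, and
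$\psi_n(s)\leq n$ implies $s\in(S_nU)^m$. The series
$\psi:=\sum_n\psi_n$ converges uniformly on each $S_j$, and it has the
required properties.

Let $C(S)$ be the separable Fr\'echet space of continuous real
functions on $S$, with uniform convergence on each $S_n$. Let $S$ act
on it by $(s.f)(w):=f(ws)$. The resulting action on $Y\times C(S)$ is
continuous on each $S_n\times Y\times C(S)$. Let $X$ be the closure of
the orbit of $x_*:=(y_*,\psi)$, and let $\xi$ be the first projection.
The functions $s.\psi$ with $\psi(s)<R$ satisfy
\[
0\leq(s.\psi)(w)\leq\psi(w)+R,\qquad
|(s.\psi)(w)-(s.\psi)(w')|\leq\psi(w'w^{-1}).
\]
By Ascoli's theorem and the choice of $\psi$, the set
$\{s.x_*\colon\psi(s)<R\}$ is relatively compact. Its closure contains
the open subset $\{(y,f)\in X\colon f(1)<R\}$ of $X$. These open sets
cover $X$, so $X$ is locally compact.
\end{proof}

Fix compact sets $X_k\sub X_{k+1}^0$ which cover $X$. We view
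$\Homeo(X)$ as a closed subgroup of the homeomorphism group of the
one-point compactification. It is a Polish group, and $f_j\to f$ means
that $f_j^{\pm1}\to f^{\pm1}$ uniformly on compact sets.

\begin{la}\label{cutoff}
For $A\in\cA$ and $k\in\N$, there is a path $\theta\mto f^\theta$ in
$\Homeo(X)$ such that:
\begin{itemize}
\item[\rm(a)] $f^0=\id$, and each $f^\theta$ fixes $X_k$ pointwise;
\item[\rm(b)] $\xi\circ f^\theta-(1+A(\theta))\xi$ vanishes outside a
compact set independent of $\theta$, and its norm is at most
$\max_{x\in X_{k+1}}\|A(\theta)\xi(x)\|$.
\end{itemize}
\end{la}
\begin{proof}
For fixed $\theta$, the maps $\varphi_c(x):=(1+cA(\theta)).x$ form a
flow on~$X$. Let $\chi\colon X\to[0,1]$ be continuous, with $\chi=0$ on
$X_k$ and $\chi=1$ outside $X_{k+1}$. Put
\[
\tau(x):=\min_{c\in\R}\big(\chi(\varphi_cx)+|c|/2\big),\qquad
f^\theta(x):=\varphi_{\tau(x)}(x).
\]
Only $|c|\leq2$ matters for the minimum, so $\tau$ is continuous in
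$(\theta,x)$. Also $0\leq\tau\leq\chi$, which gives~(a), and
$|\tau(\varphi_cx)-\tau(x)|\leq|c|/2$.

The equation $f^\theta(x)=z$ means that $x=\varphi_{-c}z$, where $c$ is
a fixed point of the contraction $c\mto\tau(\varphi_{-c}z)$ of $[0,1]$.
This fixed point is unique and continuous in $(\theta,z)$. So
$\theta\mto f^\theta$ is a path in $\Homeo(X)$.

The value of the function in (b) at $x$ is
$(\tau(x)-1)A(\theta)\xi(x)$. If it is non-zero, then $\tau(x)<1$, so
$\varphi_cx\in X_{k+1}$ for some $|c|\leq2$. Since $A(\theta)^2=0$, we
have $A(\theta)\xi(x)=A(\theta)\xi(\varphi_cx)$. This proves~(b).
\end{proof}

\noindent{\bf Proof of Proposition~\ref{bbone}.}
Let $\cP$ be a countable dense set in the space of paths
$\alpha\colon[0,1]\to G$ with $\alpha(0)=1$. Locally connected Polish
spaces are locally path connected \cite[\S50]{Kur}. Hence, for each
open identity neighbourhood $V$, the endpoints of the paths in $\cP$
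which stay in $V$ are dense in an identity neighbourhood.

\medskip\noindent\emph{A linear action.}
Let $d$ be a bounded, left invariant, compatible metric on~$G$. Let
$Y_0\sub\ell^\infty(G)$ be the closed span of the functions
$d(g,\cdot)$. Left translation defines a continuous isometric action of
$G$ on the separable Banach space $Y_0$. For $y_0:=d(1,\cdot)$ we have
$\|gy_0-g'y_0\|=d(g,g')$. Let $G\times G$ act on $Y:=Y_0\oplus Y_0$,
equipped with the maximum norm, and put $y_*:=(y_0,y_0)$.

For $g\in G$, consider the operators
\[
A_1(g):=\begin{pmatrix}0&g-1\\0&0\end{pmatrix},\quad
A_2(g):=\begin{pmatrix}1-g^{-1}&g^{-1}-1\\1-g^{-1}&g^{-1}-1\end{pmatrix},
\quad A_3(g):=\begin{pmatrix}0&0\\1-g&0\end{pmatrix}.
\]
They have square zero, vanish for $g=1$, and have norms at most $2$,
$4$ and $2$. Multiplying out gives the following form of Whitehead's
lemma:
\begin{equation}\label{white}
(1+A_1(g))(1+A_2(g))(1+A_3(g))=\diag(g,g^{-1}).
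\end{equation}
Apply Lemma~\ref{loccomp} with
$\cA:=\{A_j\circ\alpha\colon j=1,2,3,\ \alpha\in\cP\}$.

\medskip\noindent\emph{The group $H$.}
Put $Z:=\N\times X$ and $Q:=\Homeo(X)^\N\times(G\times G)$. For
$q=((f_n),g)\in Q$, define $e(q)\colon Z\to Y$ by
\[
e(q)(n,x):=2^n\big(\xi(f_nx)-g\xi(x)\big).
\]
Let $H:=\{q\in Q\colon e(q)\in C_0(Z,Y)\}$. The map $q\mto(q,e(q))$
identifies $H$ with a closed subset of $Q\times C_0(Z,Y)$, and we give
$H$ this Polish topology. We have
\begin{align*}
e(qq')(n,x)&=e(q)(n,f_n'x)+g\,e(q')(n,x),\\
e(q^{-1})(n,x)&=-g^{-1}e(q)(n,f_n^{-1}x).
\end{align*}
Since $\Homeo(X)^\N$ and $G\times G$ act continuously on $C_0(Z,Y)$, it
follows that $H$ is a topological group. Let $\pi(q)\in G$ be the first
component of~$g$.

\medskip\noindent\emph{The gauge.}
For $q\in H$, the function
\[
b(q)(n,x):=e(q)(n,x)-\tfrac12e(q)(n+1,x)
=2^n\big(\xi(f_nx)-\xi(f_{n+1}x)\big)
\]
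lies in $C_0(Z,Y)$ and does not involve $g$. We recover $e(q)$ from it
by
\begin{equation}\label{recover}
e(q)(n,x)=\sum_{m\geq0}2^{-m}\,b(q)(n+m,x).
\end{equation}
Let $a_k(q)$ be the real function $z\mto\max(\|b(q)(z)\|,1/k)$ on $Z$.
With a complete compatible metric $d_X$ on $X$, put
\begin{align*}
\rho_k^+(q,q')&:=\max_{n\leq k,\;x\in X_k}d_X(f_nx,f_n'x)
+\|a_k(q)-a_k(q')\|_\infty,\\
\rho_k(q,q')&:=\rho_k^+(q,q')+\rho_k^+(q^{-1},q'^{-1}).
\end{align*}
These pseudometrics are continuous and increase with~$k$.

Let $(q_j)$ be Cauchy for every $\rho_k$, and let $g_j$ be the last
component of~$q_j$. For each $n$, the $n$th components of $q_j$ and
$q_j^{-1}$ converge uniformly on compact sets. Their limits are
mutually inverse, as $X$ is locally compact. Thus the first components
converge in $\Homeo(X)^\N$, and $b(q_j)$ converges uniformly on compact
sets. The functions $\|b(q_j)(\cdot)\|$ form a Cauchy sequence in
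$C_0(Z)$, so they vanish at infinity uniformly in~$j$. Hence $b(q_j)$
converges in $C_0(Z,Y)$, and so does $e(q_j)$ by~(\ref{recover}).
Evaluation at $(1,x_*)$ shows that $g_jy_*$ converges. By symmetry, so
does $g_j^{-1}y_*$. Thus $(g_j)$ is Cauchy for both the left and the
right uniformity of the Polish group $G\times G$, and therefore
converges (see \cite[\S1.2]{BeK}). So $(q_j)$ converges in $H$, which
proves (H1).

If $\rho_k(q_j,q)\to0$ for all $k$, then (H1), applied to
$q_1,q,q_2,q,\ldots$, shows that $q_j\to q$. Hence the $\rho_k$ define
the topology.

For (H2), fix $k$ and a point of $H\times H$. By continuity of $b$,
there are a neighbourhood $W$ of this point and $m\geq k$ with the
following property: if $(q,q')\in W$ and $z:=q^{-1}q'$, then $a_k(z)$
and $a_k(z^{-1})$ equal $1/k$ outside $\{1,\ldots,m\}\times X_m$. Thus
two such elements $z$ have $\rho_k$-distance zero as soon as their maps
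\begin{equation}\label{restr}
f_n^{-1}f_n'|_{X_m},\qquad f_n'^{-1}f_n|_{X_m}\qquad(n\leq m+1)
\end{equation}
agree. After shrinking $W$, there is $l>m$ such that $f_n$ and $f_n'$
map $X_m$ into $X_l$ whenever $n\leq m+1$ and $(q,q')\in W$. Then the
maps (\ref{restr}) are determined by the restrictions to $X_l$ of
$f_n^{\pm1}$ and $f_n'^{\pm1}$ for $n\leq l$. This gives (H2).

\medskip\noindent\emph{The paths.}
Fix $k$ and put $\ve:=(38k2^k)^{-1}$. Choose an open identity
neighbourhood $V_k\sub G$ such that $\|A_j(g)\xi(x)\|\leq\ve$ for
$g\in V_k$, $x\in X_{k+1}$ and $j=1,2,3$. Let $\alpha\in\cP$ be a path
in $V_k$. Apply Lemma~\ref{cutoff} to the three paths $A_j\circ\alpha$,
and let $f^\theta$ be the composition of the resulting homeomorphisms,
in the order of~(\ref{white}). Put
$g^\theta:=(\alpha(\theta),\alpha(\theta)^{-1})$. By (\ref{white}),
\[
\|\xi\circ f^\theta-g^\theta\xi\|_\infty\leq\ve+3\ve+15\ve=19\ve,
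\]
and this difference vanishes outside a compact set independent
of~$\theta$.

For $n\leq k$, put $f_n^\theta:=f^\theta$. For $n>k$, let $f_n^\theta$
be the homeomorphism of $X$ given by
$\diag(\alpha(\theta),\alpha(\theta)^{-1})\in S$; then
$\xi\circ f_n^\theta=g^\theta\xi$. Define
$\beta(\theta):=((f_n^\theta),g^\theta)$. The functions
$e(\beta(\theta))$ are jointly continuous and supported in a fixed
compact set, so $\beta$ is a path in~$H$. It starts at~$1$, and
$\pi\circ\beta=\alpha$. Moreover
$\|e(\beta(\theta)^{\pm1})\|_\infty\leq1/(2k)$, whence
$a_k(\beta(\theta)^{\pm1})=1/k=a_k(1)$. As $f^\theta$ fixes $X_k$
pointwise, $\beta$ is $k$-invisible. Enumerating the paths obtained
from all these pairs $(k,\alpha)$ completes the proof.\Punkt

\section{Proof of Theorem~B}\label{secproof}
Fix $H$, $(\rho_k)$, $\pi$ and $(\beta_n)$ as in
Proposition~\ref{bbone}. Let $\Gamma$ be the free group on the symbols
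$\gamma_n(\theta)$, where $n\in\N$ and $\theta\in(0,1]$, and put
$\gamma_n(0):=1$. Let $\beta\colon\Gamma\to H$ be the homomorphism with
$\beta(\gamma_n(\theta))=\beta_n(\theta)$. Write $\Gamma_{t,m}$ for the
set of products of at most $m$ elements $\gamma_n(\theta)^{\pm1}$ with
$n\leq t$.

We first place these sets in nilpotent groups, using the Magnus
expansion (cf.\ \cite[\S5.5]{MKS}).

\begin{la}\label{magnus}
For $t,m\in\N$, there are a graded space $F$ with a nilpotent
polynomial group law whose neutral element $o$ is the zero vector, a
homomorphism $\iota\colon\Gamma\to F$ and a map
$q\colon F\to\Gamma_{t,m}$ such that:
\begin{itemize}
\item[\rm(a)] $F$ has no non-trivial bounded subgroup;
\item[\rm(b)] the paths $\iota\circ\gamma_n$ are polynomial, and each
set $\iota(\Gamma_{t,m'})$ is compact and star-shaped;
\item[\rm(c)] $q(\iota(w))=w$ for all $w\in\Gamma_{t,m}$;
\item[\rm(d)] if $\varphi$ is a homomorphism from $\Gamma$ to a
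topological group and all paths $\varphi\circ\gamma_n$ are continuous,
then $\varphi\circ q$ is continuous.
\end{itemize}
\end{la}
\begin{proof}
Let $F$ be the free associative real algebra without unit on generators
$X_{nj}$ ($n\leq t$, $j\leq2m$), modulo all products of more than $2m$
factors. Declare the monomials orthonormal. Let $\delta_s$ be the
algebra endomorphism with $\delta_sX_{nj}=s^jX_{nj}$. The group law is
$x*y:=x+y+xy$, that is, multiplication in $1+F$. The term of lowest
degree of the $i$th power of $x\neq0$ is $i$ times that of $x$. This
proves (a).

Put $\iota(\gamma_n(\theta)):=\sum_j\theta^jX_{nj}$ if $n\leq t$, and
$\iota(\gamma_n(\theta)):=o$ otherwise. Then
$\delta_s\iota(\gamma_n(\theta))=\iota(\gamma_n(s\theta))$ for
$s\in[0,1]$, and (b) follows.

Let $1\neq w\in\Gamma_{t,2m}$, and write $w=w_1^{e_1}\cdots w_i^{e_i}$
with $i\leq2m$, non-zero exponents, and free generators
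$w_j\neq w_{j+1}$. By Vandermonde's determinant, the images under
$\iota$ of the distinct generators occurring here are linearly
independent. Extend them to a basis of the span of the $X_{nj}$. In
that basis, the monomial $\iota(w_1)\cdots\iota(w_i)$ has coefficient
$e_1\cdots e_i\neq0$ in $\iota(w)$. Hence $\iota$ is injective on
$\Gamma_{t,m}$.

The set $K:=\iota(\Gamma_{t,m})$ is compact and semialgebraic, hence
triangulable \cite[\S9.2]{BCR}. It is star-shaped, hence contractible.
A contractible finite polyhedron is an absolute retract, so there is a
retraction $F\to K$. Let $q$ be its composition with
$(\iota|_{\Gamma_{t,m}})^{-1}$. Then (c) holds. For (d), note that the
map onto $K$ from the compact space
$(\{1,\ldots,t\}\times\{\pm1\}\times[0,1])^m$ of words is a quotient
map.
\end{proof}

From now on, we write the group law of $F$ as juxtaposition, while
$a-b$ and $|a|$ refer to the Euclidean structure.

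Put $m_0:=1$ and $m_t:=4^{t+2}m_{t-1}$. Let $F_t$, $\iota_t$, $q_t$ be
given by Lemma~\ref{magnus} for the pair $(t,m_t)$, and put
$F_0:=\{o\}$, $q_0(o):=1$. We have continuous maps
\[
h_t:=\beta\circ q_t\colon F_t\to H,\qquad
j_t:=\iota_t\circ q_{t-1}\colon F_{t-1}\to F_t,\qquad
\mbox{with}\quad h_t\circ j_t=h_{t-1}.
\]
The sets $J_t:=j_t(F_{t-1})$ and
$K_{k,t}:=\iota_t(\Gamma_{t,m_t/4^k})$, $1\leq k\leq t+1$, are compact
and symmetric. They satisfy $J_t^4\sub K_{t+1,t}$ and
$K_{k+1,t}^4\sub K_{k,t}$. By Lemma~\ref{magnus}\,(c),
\begin{equation}\label{mult}
q_t(a^{-1}b)=q_t(a)^{-1}q_t(b)\qquad\mbox{for all }a,b\in K_{1,t}.
\end{equation}

By (H2) and the Lindel\"of property, there is a sequence of triples
$(k,l,W)$, which we call \emph{rules}, with the following properties.
In each rule, $l>k$, the set $W\sub H\times H$ is closed, and the
implication in (H2) holds. For each $k$, the interiors of the sets $W$
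in the rules with first entry $k$ cover $H\times H$.

We now choose sets and constants in four steps. Each step is completed
for all $t$ before the next one begins. Within a step, $t$ is fixed and
is omitted from double indices.

\medskip\noindent\emph{Step 1.}
Choose $\sigma_1>\cdots>\sigma_t>0$, one after the other, so small that
the compact star-shaped sets
$\Delta_k:=\{u\in K_{k+1}\colon|u|\leq\sigma_k\}$ satisfy
\begin{align}
\rho_t(h_t(z),h_t(zu))&<2^{-t}
&&(z\in J_t,\ u\in\Delta_1),\label{s1a}\\
(z^{-1}u^{-1}z)\,u'u''&\in\Delta_k
&&(z\in J_t,\ u,u',u''\in\Delta_{k+1},\ k<t).\label{s1b}
\end{align}
This is possible by continuity and compactness, because a count of
letters shows that the product in (\ref{s1b}) always lies in $K_{k+1}$.

\medskip\noindent\emph{Step 2.}
For numbers $2^{-t}>\eta_1>\cdots>\eta_t>0$, put
\begin{align*}
U_k&:=\{a\in F_t\colon\dist(a,K_k)<\eta_k\},\\
O_k&:=\{(a,a')\in U_k\times U_k\colon\rho_k(h_t(a),h_t(a'))<\eta_k\}.
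\end{align*}
These sets are open and bounded, and $\overline{O_{k+1}}\sub O_k$.
Choose $\eta_1$ so small that, for all $a,b\in U_1$,
\begin{align}
\rho_t\big(h_t(a^{-1}b),\,h_t(a)^{-1}h_t(b)\big)&<2^{-t},\label{s2a}\\
j_{t+1}(a^{-1}b)^{-1}\,j_{t+1}(a)^{-1}\,j_{t+1}(b)
&\in\Delta_{t+1,t+1}.\label{s2b}
\end{align}
This can be done by (\ref{mult}), since the element in (\ref{s2b})
always lies in $J_{t+1}^3\sub K_{t+2,t+1}$.

Next choose $\eta_2,\ldots,\eta_t$ in turn, such that for each of the
first $t$ rules $(k,l,W)$ with $l\leq t$,
\begin{equation}\label{s2c}
\left.\begin{array}{l}
(a,a'),\,(b,b')\in O_l\\[1mm]
(h_t(a),h_t(b)),\,(h_t(a'),h_t(b'))\in W
\end{array}\right\}
\ \Longrightarrow\ (a^{-1}b,\,a'^{-1}b')\in O_k.
\end{equation}
To see that this is possible, suppose that $\eta_1,\ldots,\eta_{l-1}$
are fixed and that (\ref{s2c}) fails for arbitrarily small~$\eta_l$.
Recall that $W$ is closed and $O_k$ is open. Passing to a limit, we
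find $a,a',b,b'\in K_l$ which satisfy the second hypothesis, violate
the conclusion, and have
\[
\rho_l(h_t(a),h_t(a'))=\rho_l(h_t(b),h_t(b'))=0.
\]
But then $a^{-1}b$ and $a'^{-1}b'$ lie in $K_k$. Their images under
$h_t$ have $\rho_k$-distance zero, by (\ref{mult}) and the rule. So the
conclusion holds, a contradiction.

\medskip\noindent\emph{Step 3.}
For $\ve_1>\cdots>\ve_t>0$, put
$D_k:=\{u\in F_t\colon\dist(u,\Delta_k)\leq\ve_k\}$. These are compact
neighbourhoods of $o$ with $D_{k+1}\sub D_k^0$. They are star-shaped,
because $\delta_s$ is linear of norm at most $1$ for $s\leq1$. Choose
the $\ve_k$ in turn such that the following two statements hold.

First, if $z\in J_t$, $|z'-z|\leq\ve_k$ and $u\in D_k$, then
\begin{equation}\label{s3a}
z'u\in U_k\quad\mbox{and}\quad\rho_t(h_t(z),h_t(z'u))<2^{-t}.
\end{equation}
Second, let $k<t$ and $z_1,z_2,z_3\in J_t$ with
$z_1^{-1}z_2^{-1}z_3\in\Delta_t$. If $|z_i'-z_i|\leq\ve_{k+1}$ for
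$i=1,2,3$ and $u,u'\in D_{k+1}$, then
\begin{equation}\label{s3b}
z_1'^{-1}(z_2'u)^{-1}(z_3'u')\in D_k^0.
\end{equation}
By compactness, it suffices to check these open conditions for
$\ve_k=0$ and $\ve_{k+1}=0$, respectively. The first then follows from
$J_t\Delta_k\sub K_k$ and (\ref{s1a}). The second follows from
(\ref{s1b}), as the product equals
$(z_1^{-1}u^{-1}z_1)(z_1^{-1}z_2^{-1}z_3)u'$.

Finally, approximate $j_t$ uniformly by a smooth map
$r_t\colon F_{t-1}\to F_t$ so closely that
\begin{equation}\label{s3c}
|r_t(a)-j_t(a)|\leq\ve_t\quad\mbox{and}\quad
r_t(a)^{-1}j_t(a)\in D_t\qquad\mbox{for all }a\in F_{t-1}.
\end{equation}

\medskip\noindent\emph{Step 4.}
For $k<t$, choose a smooth function $\psi_k\colon F_t\times F_t\to[0,1]$
which is $0$ on $O_{k+1}$ and $1$ outside $O_k$. Let $C$ bound the
second derivatives of these functions in norm. Choose $\Lambda\geq1$
with
\begin{equation}\label{lip}
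|a^{-1}b-a'^{-1}b'|\leq\Lambda(|a-a'|+|b-b'|)\qquad(a,a',b,b'\in U_1).
\end{equation}
Let $c_t>0$ be a Lipschitz constant for the paths
$\iota_t\circ\gamma_n$, $n\leq t$. Choose $c_{t-1},\ldots,c_1$, in this
order, such that
\begin{equation}\label{s4}
c_k\geq2\Lambda c_{k+1}\quad\mbox{and}\quad
c_k\geq c_{k+1}\sup_{O_{k+1}}\Phi_t,\quad\mbox{where}\quad
\Phi_t:=\Big(1+\sum_{i<t}4c_{i+1}^2|\nabla\psi_i|^2\Big)^{1/2}.
\end{equation}
This is not circular: on $O_{k+1}$ the summands with $i\leq k$ vanish.
Last, choose an integer $N_t>Cc_1^2$.

\medskip
Consider the group $B:=\prod_{t\in\N}F_t^{N_t+1}$. We write its
elements as $x=(x_{t,i})$, with $0\leq i\leq N_t$. Put
$x_t^+:=x_{t,N_t}$ and $x_0^+:=o$, and define
\[
u_t(x):=r_t(x_{t-1}^+)^{-1}x_{t,0}.
\]
\begin{defn}
For $k\leq t$, we call $x\in B$ \emph{$k$-good at stage $t$} if
\begin{itemize}
\item[(G1)] $u_t(x)\in D_{k,t}$;
\item[(G2)] $(x_{t,0},x_{t,i})\in O_{k,t}$ for $0\leq i\leq N_t$;
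\item[(G3)] $|x_{t,i}-x_{t,i-1}|\leq c_{k,t}/N_t$ for $1\leq i\leq N_t$.
\end{itemize}
Let $L_0$ be the set of all $x\in B$ which, for each $k$, are $k$-good
at all large stages. A map $P\to L_0$ is a \emph{$C^r$-map} if its
components are $C^r$ and, for each $k$, every point of $P$ has a
neighbourhood on which all values are $k$-good from one common stage
on.
\end{defn}
The conditions become stronger as $k$ increases. By (\ref{s3c}), the
neutral element of $B$ is $t$-good at every stage~$t$.

\begin{la}\label{manifold}
$L_0\approx M$ for the space $M$ of null sequences of some tower.
\end{la}
\begin{proof}
Let $E_t:=F_t\times F_t^{N_t}$, graded by $\delta_s$ on the first
factor and by scalar multiplication on the others. The sets
\[
D_{k,t}^*:=D_{k,t}\times\{v\in F_t\colon|v|\leq c_{k,t}\}^{N_t}
\]
form a tower. Define $\Theta\colon B\to\prod_tE_t$ by
$\Theta_t(x):=(u_t(x),v_{t,1},\ldots,v_{t,N_t})$, where
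\[
v_{t,i}:=N_t\,\Phi_t(x_{t,0},x_{t,i-1})\,(x_{t,i}-x_{t,i-1}).
\]
The entries of $x$ can be recovered from $\Theta(x)$ one after the
other, by smooth formulas. So $\Theta$ is a diffeomorphism. It remains
to show that, for $k<t$,
\begin{itemize}
\item[(a)] if $x$ is $(k+1)$-good at stage $t$, then
$\Theta_t(x)\in D^*_{k,t}$;
\item[(b)] if $\Theta_t(x)\in D^*_{k+1,t}$, then $x$ is $k$-good at
stage $t$.
\end{itemize}
Statement (a) is immediate from (\ref{s4}). In (b), conditions (G1) and
(G3) are clear, as $\Phi_t\geq1$. By (\ref{s3a}) and (\ref{s3c}), we
have $x_{t,0}=r_t(x^+_{t-1})u_t(x)\in U_{k+1,t}$. Hence
$\psi_k(x_{t,0},x_{t,0})=0$. Since
$\Phi_t\geq\max(1,2c_{k+1,t}|\nabla\psi_k|)$, Taylor's formula gives
\[
\psi_k(x_{t,0},x_{t,i})-\psi_k(x_{t,0},x_{t,i-1})
\leq\frac1{2N_t}+\frac{C\,c_{k+1,t}^2}{2N_t^2}<\frac1{N_t}.
\]
Thus $\psi_k(x_{t,0},x_{t,i})<1$ for all $i$, which implies (G2).
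\end{proof}

\begin{la}\label{limit}
For each $x\in L_0$, the limit
$\lambda(x):=\lim_{t\to\infty}h_t(x_{t,0})$ exists in $H$. If $x$ is
$k$-good at all stages $t\geq T$, then
\begin{equation}\label{rate}
\rho_k\big(h_t(x_{t,i}),\lambda(x)\big)\leq4\cdot2^{-t}
\qquad(t\geq T,\ 0\leq i\leq N_t).
\end{equation}
For every $C^0$-map $f$ into $L_0$, the map $\lambda\circ f$ is
continuous.
\end{la}
\begin{proof}
Let $x$ be $k$-good at stage $t$. By (G2), we have
$\rho_k(h_t(x_{t,0}),h_t(x_{t,i}))<2^{-t}$. Apply (\ref{s3a}) with
$z=j_t(x^+_{t-1})$, $z'=r_t(x_{t-1}^+)$ and $u=u_t(x)$. As
$h_t\circ j_t=h_{t-1}$, we get
\[
\rho_k\big(h_{t-1}(x_{t-1}^+),h_t(x_{t,0})\big)<2^{-t}.
\]
Summing these estimates and using (H1) yields the limit and
(\ref{rate}). By (\ref{rate}), for each $k$ the map $\lambda\circ f$ is
a locally uniform $\rho_k$-limit of continuous maps.
\end{proof}

\begin{la}\label{group}
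If $f,g\colon P\to L_0$ are $C^r$-maps, then so is $f^{-1}g$. In
particular, $L_0$ is a subgroup of $B$. The map
$\lambda\colon L_0\to H$ is a homomorphism.
\end{la}
\begin{proof}
The components of $f^{-1}g$ are $C^r$. Fix $k$ and $\zeta\in P$. Choose
a rule $(k,l,W)$ with $(\lambda(f(\zeta)),\lambda(g(\zeta)))\in W^0$.
By Lemma~\ref{limit}, there are a neighbourhood $P'$ of $\zeta$ and
$T\geq l$ such that, for all $\zeta'\in P'$ and $t\geq T$, the elements
$x:=f(\zeta')$ and $y:=g(\zeta')$ are $l$-good at stage $t$ and
\[
(h_t(x_{t,i}),h_t(y_{t,i}))\in W\qquad(0\leq i\leq N_t).
\]
We may assume that our rule is among the first~$T$. We claim that
$x^{-1}y$ is $k$-good at each stage $t>T$.

Condition (G2) follows from (\ref{s2c}). Condition (G3) follows from
(\ref{lip}) and (\ref{s4}), as $l\geq k+1$. For (G1), put
$a:=x^+_{t-1}$ and $b:=y^+_{t-1}$; both lie in $U_{1,t-1}$. Let
$z_1,z_2,z_3$ be the images of $a^{-1}b$, $a$, $b$ under $j_t$, and let
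$z_1',z_2',z_3'$ be their images under $r_t$. By (\ref{s2b}) at stage
$t-1$, we have $z_1^{-1}z_2^{-1}z_3\in\Delta_{t,t}$. Hence (\ref{s3b})
and (\ref{s3c}) give
\[
u_t(x^{-1}y)=z_1'^{-1}\big(z_2'u_t(x)\big)^{-1}\big(z_3'u_t(y)\big)
\in D_{k,t}.
\]
This proves the first assertion, and taking $P$ to be a point gives the
second. Applying (\ref{s2a}) to $x_{t,0}$ and $y_{t,0}$ and letting
$t\to\infty$, we obtain $\lambda(x^{-1}y)=\lambda(x)^{-1}\lambda(y)$.
\end{proof}

\noindent{\bf Proof of Theorem~B.}
Let $L:=L_0\times c_0$, the direct product of groups. By
Lemmas~\ref{manifold} and~\ref{absorb}, we have $L\approx\R^\N$.
Differences of $C^r$-maps into $c_0$ are $C^r$-maps. So
Lemma~\ref{group} shows that $L$ is a Lie group, and (i) holds. The
inclusion $L\to B\times\R^\N$ is smooth, which gives~(iii).

By Lemma~\ref{magnus}\,(a), the group $L$ is torsion-free. The identity
map of $L$ is a $C^0$-map. Hence there are $T$ and an identity
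neighbourhood in which all $(x,y)$ satisfy $x_{t,i}\in U_{1,t}$ and
$|y_t|\leq1$ for $t\geq T$. On a smaller neighbourhood, the finitely
many remaining coordinates are bounded as well. A subgroup contained in
it has bounded, and hence trivial, image in every factor $F_t$ and
$\R$. This proves~(ii).

Define $p\colon L\to G$ by $p(x,y):=\pi(\lambda(x))$. This is a
continuous homomorphism, by Lemmas~\ref{limit} and~\ref{group}. It
remains to prove that $p$ is open.

Let $\Omega_k$ be the set of all $(x,0)\in L$ such that $x_{t,i}=o$ for
$t<k$ and $x$ is $k$-good at all stages $t\geq k$. Take any elements
$(x^{(k)},0)\in\Omega_k$. Their coordinates converge to those of~$1$,
and for $k\geq l$ the element $x^{(k)}$ is $l$-good at all stages
$t\geq l$. So these elements, together with $1$, define a $C^0$-map on
$\N\cup\{\infty\}$; that is, they converge to $1$ in~$L$. Consequently,
every identity neighbourhood of $L$ contains some $\Omega_k$.

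Let $\beta_n$ be $k$-invisible, and put $t_0:=\max(n,k)$. Define
$x\in B$ by
\[
x_{t,i}:=\left\{\begin{array}{ll}
o&\mbox{if }t<t_0,\\
\iota_t(\gamma_n(i/N_t))&\mbox{if }t=t_0,\\
\iota_t(\gamma_n(1))&\mbox{if }t>t_0.
\end{array}\right.
\]
For every $t$ we have $x_{t,0}=j_t(x^+_{t-1})$, so
$u_t(x)\in D_{t,t}$ by (\ref{s3c}). All entries $x_{t,i}$ lie in
$K_{t,t}$. Hence $x$ is $t$-good at each stage $t\neq t_0$. At stage
$t_0$ it is $k$-good: (G2) holds because $\beta_n$ is $k$-invisible,
and (G3) holds by the choice of $c_{t_0,t_0}$. Thus $(x,0)\in\Omega_k$,
and $p(x,0)=\pi(\beta_n(1))$.

By Proposition~\ref{bbone}, it follows that $p(\Omega)$ is somewhere
dense for every identity neighbourhood $\Omega\sub L$. By translation,
the same holds for every non-empty open set~$\Omega$. Therefore the
preimage under $p$ of a closed nowhere dense set is nowhere dense.
Since $L$ is Polish, Baire's theorem shows that $p(\Omega)$ is not
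meagre. It is analytic and so has the Baire property
\cite[21.6]{Kec}. By Pettis' theorem \cite[9.9]{Kec}, the set
$p(\Omega^{-1}\Omega)$ is an identity neighbourhood in~$G$. Hence $p$
is open.\Punkt

\begin{rem}\label{noexp}
The group $L$ has no exponential function, so it is not regular in the
sense of \cite{Mil}. Indeed, $s\mto(1,(n^{-1}\sin ns)_{n\in\N})$ is a
smooth curve in~$L$. A smooth one-parameter group with the same tangent
vector at $0$ would have second component $(s,s,\ldots)$, which is not
in $c_0$ for $s\neq0$. We do not know which Polish groups are quotients
of \emph{regular} Fr\'echet-Lie groups.
\end{rem}

{\footnotesize
\begin{thebibliography}{99}\itemsep=-.03pc
\bibitem{And} Anderson, R.\,D., \emph{Hilbert space is homeomorphic to
the countable infinite product of lines}, Bull.\ Amer.\ Math.\ Soc.\
{\bf 72} (1966), 515--519.
\bibitem{BeK} Becker, H. and A.\,S. Kechris, ``The Descriptive Set
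Theory of Polish Group Actions,'' Cambridge Univ.\ Press, 1996.
\bibitem{BeP} Bessaga, C. and A. Pe\l czy\'nski, ``Selected Topics in
Infinite-Dimensional Topology,'' PWN, Warsaw, 1975.
\bibitem{BCR} Bochnak, J., M. Coste and M.-F. Roy, ``Real Algebraic
Geometry,'' Springer, Berlin, 1998.
\bibitem{BoF} Bonic, R. and J. Frampton, \emph{Smooth functions on
Banach manifolds}, J. Math.\ Mech.\ {\bf 15} (1966), 877--898.
\bibitem{Din} Ding, L., \emph{On surjectively universal Polish groups},
Adv.\ Math.\ {\bf 231} (2012), 2557--2572.
\bibitem{EdK} Edwards, R.\,D. and R.\,C. Kirby, \emph{Deformations of
spaces of imbeddings}, Ann.\ of Math.\ {\bf 93} (1971), 63--88.
\bibitem{Eff} Effros, E.\,G., \emph{Transformation groups and
$C^*$-algebras}, Ann.\ of Math.\ {\bf 81} (1965), 38--55.
\bibitem{GaM} Gabriyelyan, S.\,S. and S.\,A. Morris, \emph{A topological
group observation on the Banach--Mazur separable quotient problem},
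arXiv:1804.02652.
\bibitem{GaP} Gao, S. and V. Pestov, \emph{On a universality property
of some abelian Polish groups}, Fund.\ Math.\ {\bf 179} (2003), 1--15.
\bibitem{Glo} Gl\"ockner, H., \emph{Direct limit groups do not have
small subgroups}, Topology Appl.\ {\bf 154} (2007), 1126--1133.
\bibitem{GN} Gl\"ockner, H. and K.-H. Neeb, ``Infinite-Dimensional Lie
Groups,'' arXiv:2602.12362.
\bibitem{HaS} Han, Z. and F. Saluta, \emph{Completeness of the model
space does not force regularity for infinite-dimensional Lie groups},
arXiv:2607.28557.
\bibitem{Hir} Hirai, T., H. Shimomura, N. Tatsuuma and E. Hirai,
\emph{Inductive limits of topologies, their direct products, and
problems related to algebraic structures}, J. Math.\ Kyoto Univ.\
{\bf 41} (2001), 475--505.
\bibitem{HoN} Hofmann, K.\,H. and K.-H. Neeb, \emph{Pro-Lie groups
which are infinite-dimensional Lie groups}, Math.\ Proc.\ Cambridge
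Philos.\ Soc.\ {\bf 146} (2009), 351--378.
\bibitem{Kec} Kechris, A.\,S., ``Classical Descriptive Set Theory,''
Springer, New York, 1995.
\bibitem{Kur} Kuratowski, K., ``Topology,'' Vol.~II, Academic Press,
New York, 1968.
\bibitem{MKS} Magnus, W., A. Karrass and D. Solitar, ``Combinatorial
Group Theory,'' Interscience, New York, 1966.
\bibitem{Mel} Melleray, J., \emph{Topology of the isometry group of the
Urysohn space}, Fund.\ Math.\ {\bf 207} (2010), 273--287.
\bibitem{Mil} Milnor, J., \emph{Remarks on infinite-dimensional Lie
groups}, pp.\ 1007--1057 in: B. DeWitt and R. Stora (Eds),
``Relativit\'e, Groupes et Topologie II,'' North-Holland, Amsterdam,
1984.
\bibitem{Mor} Morris, S.\,A., \emph{Quotient groups of topological
groups with no small subgroups}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 31}
(1972), 625--626.
\bibitem{MoT} Morris, S.\,A. and H.\,B. Thompson, \emph{Free
topological groups with no small subgroups}, Proc.\ Amer.\ Math.\ Soc.\
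{\bf 46} (1974), 431--437.
\bibitem{Nee} Neeb, K.-H., \emph{Towards a Lie theory of locally convex
groups}, Japan.\ J. Math.\ {\bf 1} (2006), 291--468.
\bibitem{Pes} Pestov, V., \emph{Free Banach-Lie algebras, couniversal
Banach-Lie groups, and more}, Pacific J. Math.\ {\bf 157} (1993),
137--144.
\bibitem{PeU} Pestov, V. and V.\,V. Uspenskij, \emph{Projectively
universal countable metrizable groups}, arXiv:1409.4108.
\bibitem{Usp} Uspenskij, V.\,V., \emph{On the group of isometries of
the Urysohn universal metric space}, Comment.\ Math.\ Univ.\ Carolin.\
{\bf 31} (1990), 181--182.
\end{thebibliography}}
\end{document}
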